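\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{keylemma}{Key Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\p}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\htop}{h_{top}}

\begin{document}

\title[Entropy of rational maps via linear algebra]
{Topological entropy of a non-Archimedean rational map via linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Favre, Truong and Xie which bounds the topological entropy of a dominant rational self-map of a projective variety over a complete non-Archimedean field by the logarithm of its largest dynamical degree. Separated orbits yield linearly independent rational functions, and we estimate the dimension of a space containing these functions by Petridis' method from additive combinatorics. The only results quoted are the compactness of the analytification and the formula for the leading term of the Hilbert polynomial.
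\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Topological entropy measures how fast the number of distinguishable orbits of a dynamical system grows with their length. For an algebraic map, this growth is limited by the degrees of the iterates. Let $f\colon X\dashrightarrow X$ be a dominant rational self-map of a projective variety of dimension $d$, and let $\lambda_0(f),\dots,\lambda_d(f)$ be its dynamical degrees (see \S\ref{sec:degrees}). Over the complex numbers, the inequality $\htop(f)\le\max_j\log\lambda_j(f)$ is due to Gromov~\cite{gromov} for regular maps, and to Dinh and Sibony~\cite{DS} for rational ones.

Over a non-Archimedean field, $f$ acts on the Berkovich analytification $X^{\an}$, a compact space which need not be metrizable. Favre and Rivera-Letelier~\cite{FR} treated the projective line. Favre, Truong and Xie then defined $\htop(f)$ in all dimensions (see \S\ref{sec:entropy}), and obtained the following statement, which is the main theorem of~\cite{FTX}.

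\begin{Theorem}[Favre--Truong--Xie]\label{thm:main}
For every dominant rational self-map $f$ of a projective variety $X$ of dimension $d$ over a complete non-Archimedean field $k$, the entropy of $f$ on $X^{\an}$ satisfies
\[
\htop(f)\le\max_{0\le j\le d}\log\lambda_j(f).
\]
\end{Theorem}

Our purpose is to give an elementary proof. The field $k$ is arbitrary: it may be trivially valued, imperfect, or of any characteristic. The variety $X$ is integral, but need not be normal or geometrically integral.

The proof in~\cite{FTX} follows Gromov in studying the variety of orbits of length $n$. After extending scalars and normalizing, one uses the density of model functions~\cite{gubler} to find a model of $X$ over the valuation ring that is adapted to a given open cover. Separated orbits are counted by the components of a special fiber. Their number is bounded by an intersection number, which is transferred to the generic fiber over a base that is not Noetherian. This number is finally estimated by an induction resting on Dang's version of Siu's inequality in higher codimension~\cite{dang}. Sharper estimates for the volume of the variety of orbits have since been derived by Hu~\cite{hu} from the Hodge index theorem.

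\smallskip
\begin{center}
$\diamondsuit$
\end{center}
\smallskip

Our argument needs none of these steps. It takes place in the function field $K=k(X)$, equipped with the endomorphism $\phi=f^*$. For finite-dimensional $k$-subspaces $A,B\subset K$, let $AB$ be the span of the products $ab$ with $a\in A$, $b\in B$.

We first show that, at any given scale, the number of separated orbits of length $n$ is at most
\begin{equation}\label{eq:product}
\dim\big(V\,\phi(V)\cdots\phi^{n-1}(V)\big)
\end{equation}
for some fixed $V\subset K$. Indeed, the position of a point is determined at that scale by finitely many comparisons of absolute values. Multiplying the winners of these comparisons along an orbit gives a rational function, and the ultrametric inequality makes the functions so obtained linearly independent.

We then show that for \emph{every} finite-dimensional $W\neq0$, the sequence~\eqref{eq:product} grows no faster than a geometric progression with ratio
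\[
\dim\big(V\,W\,\phi(W)\big)/\dim W .
\]
When $W$ is the space of polynomials of degree at most $m$ and $m\to\infty$, the factor $V$ becomes negligible, and the ratio tends to the degree of the graph of $f$ divided by the degree of $X$. Applying this to the iterates of $\phi$ proves the theorem.

Both steps borrow ideas from other subjects. The first adapts the count of zero-patterns of polynomials by R\'onyai, Babai and Ganapathy~\cite{RBG}, and detects linear independence as in the tropical method of Jensen and Payne~\cite{JP}. The second relies on the lemma with which Petridis~\cite{petridis} reproved the Pl\"unnecke--Ruzsa inequalities. That lemma was carried over to subspaces of a field by Lecouvey~\cite{lecouvey}, and we include its proof. Products such as~\eqref{eq:product} are familiar from twisted homogeneous coordinate rings~\cite{AVdB}, whose growth is compared with Gromov's volumes in~\cite{LOZ} for automorphisms. Removing a scale-independent loss by passing to an iterate is a classical device, used for instance by Yomdin~\cite{yomdin}.

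\medskip

The two steps occupy Sections~\ref{sec:count} and~\ref{sec:bound} respectively. We take from~\cite{FTX} only the definition of entropy, and we do not discuss the vanishing theorems proved in the second half of that paper.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Topological entropy and spaces of rational functions}\label{sec:count}

In this section, we recall how entropy is defined, and we bound the number of separated orbits by the dimension of a space of rational functions.

Fix an embedding $X\subset\p^N_k$ and set $L=\cO(1)|_X$. Number the homogeneous coordinates $z_0,\dots,z_N$ so that $z_0$ does not vanish identically on $X$.

\subsection{Entropy on the analytification}\label{sec:entropy}

\subsubsection*{The Berkovich space}
The analytification of an affine $k$-variety is the set of multiplicative semi-norms $u\mapsto|u(x)|$ on its coordinate ring which extend the absolute value of $k$. It carries the coarsest topology making all functions $x\mapsto|u(x)|$ continuous. These semi-norms are ultrametric. Gluing over affine charts gives $X^{\an}$, which is compact and Hausdorff because $X$ is projective~\cite[\S\S3.4--3.5]{berkovich}.

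For a section $s$ of a line bundle, we compute $|s(x)|$ in a local trivialization. Another trivialization multiplies the values at $x$ of all sections by the same positive number. Comparisons between sections of one bundle are therefore well defined.

\subsubsection*{Separated orbits}
Let $U_n\subset X$ be the set of points $x$ such that $f$ is defined at $x,f(x),\dots,f^{n-1}(x)$. As $f$ is dominant, $U_n$ is a non-empty Zariski open set, and $f^i\colon U_n\to X$ is a dominant morphism for $0\le i\le n$.

An \emph{entourage} is a neighborhood $\cE$ of the diagonal of $X^{\an}\times X^{\an}$, which we always take to be symmetric. A subset of $U_n^{\an}$ is \emph{$(n,\cE)$-separated} if any two distinct points $x,y$ in it satisfy $(f^i(x),f^i(y))\notin\cE$ for some $0\le i\le n$. Let $S(n,\cE)$ be the supremum of the cardinalities of such subsets. The definition of~\cite{FTX}, which builds on~\cite{hood}, reads
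\[
\htop(f)=\sup_{\cE}\ \limsup_{n\to\infty}\frac1n\log S(n,\cE).
\]

\subsection{Products of subspaces}
From now on, a \emph{space} means a finite-dimensional $k$-subspace of $K=k(X)$. The product of spaces is associative and commutative, and the empty product is $k$. Multiplication by a non-zero element of $K$ preserves dimension, so $\dim A\le\dim AB$ whenever $B\ne0$.

Any $k$-algebra endomorphism $\psi$ of $K$ is injective. Hence it preserves dimensions as well as products of spaces. For a space $V\neq0$, we set
\[
h(\psi,V):=\limsup_{n\to\infty}\frac1n\log\dim\big(V\,\psi(V)\cdots\psi^{n-1}(V)\big).
\]
We write $\phi=f^*\colon K\to K$, and let $H$ be the span of $1,z_1/z_0,\dots,z_N/z_0$. Thus $H^m$ consists of the functions $P/z_0^m$, where $P$ is a form of degree $m$ in $z_0,\dots,z_N$.

\subsection{Counting separated orbits}

\begin{proposition}\label{prop:count}
For any entourage $\cE$, there is a space $V\ne0$ such that
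\[
S(n,\cE)\le\dim\big(V\,\phi(V)\cdots\phi^{n}(V)\big)\quad\text{for all }n\ge0.
\]
In particular, $\htop(f)\le\sup_V h(\phi,V)$.
\end{proposition}

We need two lemmas. For a form $P$ of degree $m\ge1$, define
\[
\|P\|(x):=\frac{|P(x)|}{\max_a|z_a^m(x)|}.
\]
This is a continuous function on $X^{\an}$, as one sees in each chart $\{z_a\ne0\}$.

\begin{lemma}\label{lem:tests}
For any entourage $\cE$, there are finitely many forms $P_j$ and real numbers $r_j>0$, $j\in J$, with the following property. If $(x,y)\notin\cE$, then for some $j$ the inequality $\|P_j\|>r_j$ holds at exactly one of the points $x,y$.
\end{lemma}

\begin{proof}
The functions $\|P\|$ separate points. Indeed, suppose that they all agree at $x$ and $y$, and choose $a$ with $\|z_a\|(x)=\|z_a\|(y)=1$. Both points lie in the chart $\{z_a\neq0\}$, and at both of them $\|P\|=|P/z_a^{\deg P}|$. Every regular function on this chart is of the form $P/z_a^{\deg P}$, so $x=y$.

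It follows that the open sets
\[
\big\{(x,y):\ (\|P\|(x)-r)\,(\|P\|(y)-r)<0\big\},
\]
where $P$ is a form and $r>0$, cover the complement of the diagonal. Finitely many of them cover the complement of the interior of $\cE$, which is compact.
\end{proof}

\begin{lemma}\label{lem:independent}
Let $U$ be a $k$-variety and $T$ a finite set. For each $t\in T$, let $s_{t,0},\dots,s_{t,p}$ be sections without common zero of a line bundle $M_t\to U$, and let $w_{t,0},\dots,w_{t,p}$ be positive real numbers. Define the \emph{type} of $x\in U^{\an}$ to be the family $\alpha=(\alpha_t)_{t\in T}$, where $\alpha_t$ is the smallest index $a$ maximizing $w_{t,a}|s_{t,a}(x)|$.

Then the sections $s_\alpha:=\bigotimes_t s_{t,\alpha_t}$, indexed by the types $\alpha$ that occur, are linearly independent over $k$.
\end{lemma}

\begin{proof}
Consider a combination $s=\sum_\beta c_\beta s_\beta$ over the types that occur, with coefficients not all zero. Set $w_\beta=\prod_t w_{t,\beta_t}$. Among the types maximizing $|c_\beta|/w_\beta$, choose one, say $\alpha$, for which $\sum_t\alpha_t$ is largest. Pick a point $x$ of type $\alpha$, and trivialize each $M_t$ near $x$. For every $\beta$ we have
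\[
|c_\beta s_\beta(x)|=\frac{|c_\beta|}{w_\beta}\ \prod_{t\in T}\big(w_{t,\beta_t}|s_{t,\beta_t}(x)|\big).
\]
Each factor on the right is at most the corresponding factor for $\alpha$, and the factors for $\alpha$ are all positive. So $|c_\beta s_\beta(x)|\le|c_\alpha s_\alpha(x)|$, and equality requires equality in each factor. In that case $\beta$ also maximizes $|c_\beta|/w_\beta$, and $\beta_t\ge\alpha_t$ for all $t$ by the definition of the type of $x$. Our choice of $\alpha$ then forces $\beta=\alpha$.

Thus one term of $s$ is strictly larger at $x$ than all the others. The ultrametric inequality gives $|s(x)|=|c_\alpha s_\alpha(x)|>0$, so $s\ne0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
Take $(P_j,r_j)_{j\in J}$ as in Lemma~\ref{lem:tests}. Let $m_j=\deg P_j$, and set $V=\prod_jH^{m_j}$. We apply Lemma~\ref{lem:independent} to $U=U_n$ and $T=\{0,\dots,n\}\times J$. To $t=(i,j)$ we attach the bundle $M_t=f^{i*}L^{\otimes m_j}$ and its sections
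\[
f^{i*}z_0^{m_j},\ \dots,\ f^{i*}z_N^{m_j},\ f^{i*}P_j,
\qquad\text{with weights}\qquad r_j,\ \dots,\ r_j,\ 1.
\]
The first $N+1$ of these already have no common zero. If $x$ has type $\alpha$, then
\[
\alpha_{(i,j)}=N+1\iff\|P_j\|(f^i(x))>r_j .
\]
By Lemma~\ref{lem:tests}, the points of an $(n,\cE)$-separated set therefore have distinct types.

The section $\sigma=\bigotimes_{i,j}f^{i*}z_0^{m_j}$ is non-zero, since $U_n$ is integral and each $f^i$ is dominant. By Lemma~\ref{lem:independent}, the rational functions $s_\alpha/\sigma$ are linearly independent. They all belong to $\prod_{i,j}\phi^i(H^{m_j})=V\phi(V)\cdots\phi^n(V)$, so the number of types is at most the dimension of this space.
\end{proof}

\begin{remark}
The weights are real numbers, and need not be absolute values of elements of $k$. The points $x$ are arbitrary points of the Berkovich space. This is why no extension of scalars is required.
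\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The upper bound by dynamical degrees}\label{sec:bound}

In this section, we estimate $h(\phi,V)$ and deduce Theorem~\ref{thm:main}. The absolute value of $k$ plays no further role.

\subsection{Degrees and Hilbert polynomials}\label{sec:degrees}

\subsubsection*{Dynamical degrees}
For $\ell\ge1$, let $\Gamma_{f^\ell}\subset X\times X$ be the graph of $f^\ell$, with projections $p_1,p_2$. It is a variety of dimension $d$, and $p_1$ is birational. One sets
\[
\deg_j(f^\ell)=\big(p_1^*c_1(L)^{d-j}\cdot p_2^*c_1(L)^j\big)
\quad\text{and}\quad
\lambda_j(f)=\lim_{\ell\to\infty}\deg_j(f^\ell)^{1/\ell}.
\]
The definition may be made with any ample $L$. Replacing $L$ by $L^{\otimes q}$ multiplies all degrees by $q^d$, so nothing is lost by taking $L$ very ample, as we did. For the existence of the limit, see~\cite{DS,truong,dang}. We do not use it, and the limit may be read as an upper limit.

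In the Segre embedding of $\p^N\times\p^N$, the graph has degree
\begin{equation}\label{eq:graph}
\deg\Gamma_{f^\ell}=\big(p_1^*c_1(L)+p_2^*c_1(L)\big)^d
=\sum_{j=0}^d\binom dj\deg_j(f^\ell)\le2^d\max_j\deg_j(f^\ell).
\end{equation}

\subsubsection*{Hilbert polynomials}
Let $Y$ be a closed subvariety of dimension $d$ of a projective space over $k$, and let $\deg Y=(c_1(\cO(1))^d\cdot Y)\geq1$. As $m\to\infty$, the degree $m$ part of the homogeneous coordinate ring of $Y$ has dimension asymptotic to $\deg(Y)\,m^d/d!$, see~\cite[Example~2.5.2]{fulton}.

For $Y=X$, division by $z_0^m$ identifies this part with $H^m$. For $Y=\Gamma_{f^\ell}$, identify $k(Y)$ with $K$ by means of $p_1$. The Segre coordinates, divided by the one of index $(0,0)$, are then the functions $(z_a/z_0)\,\phi^\ell(z_b/z_0)$, and these span $H\phi^\ell(H)$. Hence
\begin{equation}\label{eq:hilbert}
\dim H^m\sim\deg(X)\,\frac{m^d}{d!}
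\quad\text{and}\quad
\dim\big((H\phi^\ell(H))^m\big)\sim\deg(\Gamma_{f^\ell})\,\frac{m^d}{d!}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}

We rely on the next estimate, which is proved in~\S\ref{sec:key}.

\begin{keylemma}
For any $k$-algebra endomorphism $\psi$ of $K$ and any non-zero spaces $V$ and $W$, we have
\[
h(\psi,V)\le\log\frac{\dim\big(V\,W\,\psi(W)\big)}{\dim W}.
\]
\end{keylemma}

Fix a space $V\neq0$ and an integer $\ell\ge1$. Write $\psi=\phi^\ell$, $G=H\psi(H)$, and $V_n=V\phi(V)\cdots\phi^{n-1}(V)$. The sequence $\dim V_n$ is non-decreasing, and $V_{q\ell}=V_\ell\,\psi(V_\ell)\cdots\psi^{q-1}(V_\ell)$. Taking $q=\lceil n/\ell\rceil$, we get
\[
h(\phi,V)\le\frac1\ell\,h(\psi,V_\ell).
\]
The field $K$ is the fraction field of the increasing union $\bigcup_eH^e$. Clearing denominators in a basis of $V_\ell$, we find $g\in K^*$ and $e\ge1$ such that $gV_\ell\subset H^e\subset G^e$. The Key Lemma applied to $V_\ell$ and $W=H^m$ now gives, for every $m$,
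\[
h(\psi,V_\ell)\le\log\frac{\dim(V_\ell\,G^m)}{\dim H^m}\le\log\frac{\dim G^{m+e}}{\dim H^m}.
\]
By~\eqref{eq:hilbert}, the last quotient tends to $\deg\Gamma_{f^\ell}/\deg X$ as $m\to\infty$. This limit does not depend on $V$. Proposition~\ref{prop:count} and~\eqref{eq:graph} therefore yield
\[
\htop(f)\le\frac1\ell\log\frac{\deg\Gamma_{f^\ell}}{\deg X}
\le\frac{d\log2}{\ell}+\max_{0\le j\le d}\frac1\ell\log\deg_j(f^\ell).
\]
Letting $\ell\to\infty$ proves the theorem.\qed

\subsection{Proof of the Key Lemma}\label{sec:key}

We begin with the linear form of Petridis' lemma, see~\cite[Proposition~2.1]{petridis} and~\cite{lecouvey}.

\begin{lemma}\label{lem:petridis}
Let $A,B$ be spaces and $\rho>0$. Suppose that $\dim AB=\rho\dim B$, and that $\dim AB'\ge\rho\dim B'$ for every subspace $B'\subset B$. Then
\[
\dim ABC\le\rho\dim BC\quad\text{for every space }C.
\]
\end{lemma}

\begin{proof}
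We argue by induction on $\dim C$, the case $C=0$ being clear. Write $C=C'\oplus kc$ with $c\neq0$, and set $B'=\{b\in B:\ bc\in BC'\}$. Multiplication by $c$ induces an isomorphism $B/B'\to BC/BC'$. Since $cAB'\subset ABC'$, it also induces a surjection $AB/AB'\to ABC/ABC'$. Therefore
\begin{align*}
\dim ABC-\dim ABC'&\le\dim AB-\dim AB'\\
&\le\rho\,(\dim B-\dim B')=\rho\,(\dim BC-\dim BC').
\end{align*}
Adding the inequality for $C'$ gives the one for $C$.
\end{proof}

\begin{proof}[Proof of the Key Lemma]
Set $A=V\psi(W)$. The ratio $\dim AB/\dim B$ takes finitely many values as $B$ runs over the non-zero subspaces of $W$. Choose $B$ realizing the minimum $\rho$. Then $\rho\le\dim AW/\dim W$, and it suffices to show that $h(\psi,V)\le\log\rho$.

The pair $(A,B)$ satisfies the hypotheses of Lemma~\ref{lem:petridis}. So does the pair $(\psi^n(A),\psi^n(B))$, with the same $\rho$, because $\psi^n$ preserves products and dimensions, and every subspace of $\psi^n(B)$ is the image of a subspace of $B$. Consider the spaces
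\[
E_n=\prod_{i=0}^{n-1}\psi^i(V)\cdot\prod_{i=0}^{n}\psi^i(B).
\]
Since $V\psi(B)\subset A$, we have
\[
E_{n+1}=\psi^n\big(V\psi(B)\big)\,E_n\subset\psi^n(A)\,E_n .
\]
Now $E_n=\psi^n(B)\,C$, where $C$ is the product of the remaining factors. Lemma~\ref{lem:petridis} thus gives $\dim E_{n+1}\le\rho\dim E_n$. As $E_0=B$, we conclude that
\[
\dim\big(V\psi(V)\cdots\psi^{n-1}(V)\big)\le\dim E_n\le\rho^n\dim B.\qedhere
\]
\end{proof}

\end{document}
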